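# First-order and double transitions of bootstrap and diffusion percolation in vertex-transitive lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bootstrap and diffusion percolation on a family of vertex-transitive lattices with cubic symmetry, in every dimension $d\ge2$. We prove that bootstrap percolation has a first-order transition at a threshold strictly between 0 and 1. For large coordination number, we prove that diffusion percolation has a double transition: an infinite cluster appears at one threshold, and the order parameter jumps at a strictly larger one. We find the limiting position and size of the jump. We also show that the density is infinitely differentiable up to the jump, and that the finite-size threshold converges more slowly than any power of the system size.

## 1. Introduction

Bootstrap percolation (BP) [1] and diffusion percolation (DP) [2] are basic models of cooperative failure and spreading. Both start from independently occupied sites. The BP repeatedly empties occupied sites with fewer than $m$ occupied neighbors. The DP repeatedly fills empty sites with at least $k$ occupied neighbors. On a lattice of coordination number $\Delta=k+m-1$, exchanging occupied and empty sites turns one process into the other. The order parameter $P_\infty$ is the probability that a given site finally belongs to an infinite occupied cluster.

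Choi and Yu [3] simulated both models on three cubic lattices and found classical exponents at the continuous transitions. In the face-centered cubic (fcc) lattice they also reported a first-order BP transition at a nontrivial threshold, and a double DP transition of a kind known from random networks [4]. They concluded that double transitions occur in lattices of large coordination number. Simulations, however, cannot distinguish a jump from a steep crossover, and the fate of the mean-field jump in finite dimension has been debated [5–7].

Rigorous results on Euclidean lattices have not covered these phenomena. On $\mathbb Z^d$ the threshold for complete occupation is 0 or 1 [8], and the jumps proved on planar tori in [9] occur at thresholds tending to these trivial values. The closest earlier work is the proof of a discontinuous transition in the spiral model of jamming [10, 11], with variants in two and three dimensions [12, 13]. The rules of those models depend on the directions of the occupied neighbors, and their analysis rests on an exact relation with directed percolation.

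In this paper, we prove that both the first-order transition and the jump inside the percolating phase occur for the ordinary BP and DP, on explicit undirected lattices in which all sites are equivalent. To our knowledge, neither was previously proved on a finite-dimensional lattice. The lattices are constructed for this purpose and do not include the fcc lattice.

As in [11], the jump arises because growth at the threshold is slower than linear. We obtain this from superadditivity, in the spirit of the edge speed of oriented percolation [14], and combine it with the merging argument of Aizenman and Lebowitz [15]. The construction is inspired by the directed two-neighbor rule of [16].

## 2. Methods

Fix $d\ge2$ and $n\ge1$, and put $R=2\lfloor d/2\rfloor+1$ and $N=2d\,2^d$. Let $\Lambda$ consist of the points of $\mathbb Z^d$ whose coordinates all have the same parity. For $d=3$ this is the body-centered cubic lattice. For $b\in B=\{-1,1\}^d$, let $b^{(i)}$ be $b$ with its $i$th coordinate multiplied by $R$.

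We call the points of $\Lambda$ *cells*. Two cells are adjacent if their difference is some $b$ or $b^{(i)}$, and the *height* of $x$ is $x_d$. Distances and diameters use the maximum norm, and $\Lambda_L=\Lambda\cap[-L,L]^d$. We write $|x|$ for the Euclidean norm.

The lattice $G_{d,n}$ is built as follows.

1. Each cell $x$ contains $N$ *groups* $(x,b,i,\tau)$, with $b\in B$, $1\le i\le d$ and $\tau\in\{1,2\}$.
2. Any two distinct groups in the same cell are linked.
3. The group $(x,b,i,\tau)$ is also linked to $(x+b,-b,i,\tau)$ and to $(x-b^{(i)},-b,i,\tau)$. This relation is symmetric.
4. Each group consists of $n$ sites. Two sites are neighbors exactly when their groups are linked.

Thus $\Delta=(N+1)n$. Translations by $\Lambda$, signed permutations of coordinates, the exchange of the two values of $\tau$, and permutations within groups are automorphisms. Together they act transitively on sites. Throughout,
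$$k=2n,\qquad m=\Delta+1-k .$$

We work with the DP. Let $A$ be the initial set, of density $p$, and let $A_Q$ be its part in a set $Q$ of cells. All sites of a group have the same neighbors, so the DP can be run by filling one group at a time. A group is *filled* if all its sites are occupied. A cell is *active* if it has a filled group, and *full* if all its groups are filled.

Call a configuration *stable* if no empty site has $2n$ or more occupied neighbors. Every stable configuration obeys three rules.

- **(R1)** A cell with two filled groups is full.
- **(R2)** An active cell adjacent to a full cell is full.
- **(R3)** If $x+b$ and $x-b^{(i)}$ are full, then $x$ is full.

Rule (R1) is immediate. For (R2), at least two groups of the active cell are linked to the full cell. One of them differs from the given filled group, so it has $2n$ occupied neighbors, and (R1) applies. For (R3), both groups $(x,b,i,\tau)$ are filled.

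These rules make growth propagate along cones. Let
$$T=\{t\in\Lambda:\ |t_j|\le t_d\ \text{for all }j<d\}.$$
This is the set of finite sums of vectors $b\in B$ with $b_d=1$. Put $V(y)=y-T$, and let $V_h(y)$ be the part of $V(y)$ at heights at least $h$.

**Lemma 1.** *In a stable configuration, suppose that $V_h(y)$ is full and that $y'$ is active and adjacent to $y$. Then $V_{h+2R}(y')$ is full. In particular, if $V(y)$ is full and a path of active cells joins it to $z$, then $V(z)$ is full.*

*Proof.* Put $v=(R-1)e_d$, and call a vector $s$ *short* if $v-s\in T$. All $b\in B$ and all $\pm(R-1)e_j$ are short. So is $b^{(i)}=b+(R-1)b_ie_i$ when $b_d=-1$.

Suppose first that $y'$ is any full cell with $y'-y$ short. We show by downward induction on height that $V_{h+R}(y')$ is full. If $x\ne y'$ lies in this set, then $x+b\in V(y')$ for some $b$ with $b_d=1$, and $x+b$ is full by induction. The cell $x-b^{(d)}=x-b-v$ lies in $V(y'-v)\subset V(y)$ and has height at least $h$, so it is full too. Rule (R3) makes $x$ full.

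Now take $y'$ as in the statement. If $h\ge y_d$, the set $V_{h+2R}(y')$ is empty. Otherwise $y$ is full, so $y'$ is full by (R2). The only step that remains to be treated is $y'-y=b^{(i)}$ with $b_d=1$. Let $y''=y'-b$. Both $y''+b=y'$ and $y''-b^{(i)}=y-b$ are full, so $y''$ is full. The steps $y''-y$ and $y'-y''$ are short, and we apply the first part twice. ∎

Write $y\to_Qz$ if $V(z)$ becomes full when the DP starts from $A_Q$ together with all sites of $V(y)$. This event is increasing and depends only on $A_Q$. If $y\to_Qz$ and $z\to_{Q'}w$, then $y\to_{Q\cup Q'}w$.

The relation has a finite certificate. If $y\to_Qz$, fix a path from $y$ to $z$ in $V(y)\cup V(z)$. Filling this path uses only finitely many initial sites, and Lemma 1 then fills $V(z)$. Hence $y\to_{Q'}z$ for some finite $Q'\subset Q$. For finite $Q$ there are finitely many values of $A_Q$, so the same argument gives a constant $\kappa$, depending on $Q-y$ and $z-y$, such that
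$$\text{if } y\to_Qz \text{ and } h\le y_d-\kappa,\ \text{ then } A_Q \text{ and } V_h(y) \text{ together fill } V_{h+\kappa}(z). \tag{1}$$

Let $S(s,t)=\{x\in\Lambda:s\le x_1<t\}$. For even $\ell>0$, let $Y_\ell$ be the largest even $h\in[-\ell,\ell]$ such that $0\to_{S(0,\ell)}\ell e_1+he_d$. The value $h=-\ell$ always qualifies. Define
$$\alpha_\ell=\mathbb E Y_\ell/\ell,\qquad \alpha(p)=\sup_\ell\alpha_\ell .$$
By the finite certificates, $\mathbb EY_\ell$ is the supremum of its versions with the slab replaced by a finite subset. These are polynomials in $p$. Hence $\alpha$ is nondecreasing and lower semicontinuous.

We can cross $t$ consecutive slabs, each time starting from the apex just reached. The slabs are disjoint and invariant under even vertical translations. Therefore $Y_{t\ell}$ is at least a sum of $t$ independent copies of $Y_\ell$. With Hoeffding's inequality this gives
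$$\alpha_{t\ell}\ge\alpha_\ell,\qquad \mathbb P\big(Y_{t\ell}<(\alpha_\ell-\varepsilon)t\ell\big)\le e^{-\varepsilon^2t/2}. \tag{2}$$

Call a finite connected set $W$ of cells *spanned* if all its cells become active when only groups in $W$ are updated. This depends only on the initial state within distance $R$ of $W$.

**Lemma 2** (after [15]). *Every finite connected set of finally active cells lies in a spanned set. Every spanned set contains a spanned single cell. If $L\ge2R$, every spanned set of diameter at least $L$ contains one of diameter in $[L,3L]$.*

*Proof.* Take a finite list of groups that includes one from each of the given cells, in which each group is initially filled or has at least $2n$ neighbors among $A$ and the earlier groups. For a spanned set $W$, the list can be chosen within $W$.

After each entry, consider the connected components of the cells listed so far. By induction, the listed groups of a component become filled when only that component is updated. So every component is spanned. The first is a single cell, and one entry raises the largest diameter from $D$ to at most $2D+2R$. All three claims follow. ∎

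We use Harris's inequality and the Peierls bound for site percolation on $\mathbb Z^2$ [17], as well as the following two theorems.

- **Domination** [18]. A random subset of $\mathbb Z^d$ with a fixed range of dependence, and marginals tending to 1, dominates independent percolation of density tending to 1.
- **Subcritical automata** [19, Theorem 1.4]. Let $\mathcal U$ be a finite family of finite nonempty subsets of $\mathbb Z^d\setminus\{0\}$. Infect $x$ whenever $x+X$ is infected for some $X\in\mathcal U$. Call a direction $u$ stable if no $X\in\mathcal U$ lies in $\{x:u\cdot x<0\}$. If every hemisphere contains a nonempty open set of stable directions, then a sufficiently sparse independent initial set almost surely fails to infect $\mathbb Z^d$.

Both apply to $\Lambda$ after a linear change of coordinates.

## 3. Results

Let $\varphi(p)$ be the final density of the DP, and let $p_1=\inf\{p:P_\infty^{\rm DP}(p)>0\}$. On the periodic lattice with cells $\Lambda/(2L\mathbb Z)^d$, let $p_c(L)$ be the density at which the DP occupies every site with probability $1/2$.

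**Theorem.** *For every $d\ge2$ and $n\ge1$ there is $p_*\in(0,1)$ with the following properties on $G_{d,n}$.*

**(a)** *For $p>p_*$ the DP occupies every site almost surely, so $P^{\rm DP}_\infty(p)=1$ and $P^{\rm BP}_\infty(1-p)=0$. For $p\le p_*$,*
$$P^{\rm DP}_\infty(p)\le\varphi(p)<1,\qquad P^{\rm BP}_\infty(1-p)=1-\varphi(p)>0 .$$

**(b)** *There are $c,C>0$, depending only on $d$, such that $c/n\le p_1\le C/n$. As $n\to\infty$,*
$$p_*\to\frac1N,\qquad P^{\rm DP}_\infty(p_*)\to\frac1N,\qquad P^{\rm BP}_\infty(1-p_*)\to1-\frac1N .$$

**(c)** *The density $\varphi$ is infinitely differentiable on $(0,p_*]$, with one-sided derivatives at $p_*$.*

**(d)** *As $L\to\infty$, $p_c(L)\to p_*$, but $L^\eta\,[p_c(L)-p_*]\to\infty$ for every $\eta>0$.*

By (a), the BP transition is of first order for every $n$. The smallest three-dimensional example has $\Delta=49$ and $m=48$. By (b), for large $n$ we have $0<p_1<p_*<1$, so the DP first percolates and later jumps. In three dimensions the jump tends to one from $1/48$ to $1$, located at $p=1/48$.

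The proof shows that the sign of $\alpha$ determines the phase.

**Proposition 1.** *If $p>0$ and $\alpha(p)>0$, every cell becomes full almost surely.*

*Proof.* Choose $\ell$ and a finite $Q\subset S(0,\ell)$ for which the version of $Y_\ell$ using only $A_Q$ has positive mean.

Start from the apex $x-2e_d$ and make $t$ steps in direction $e_1$, using translates of $Q$. Except with probability $Ce^{-ct}$, the total gain in height is at least 2. The last cone then contains $V(x+t\ell e_1)$. From this deterministic apex, make $t$ reflected steps back. Except with probability $Ce^{-ct}$, the last cone now contains $x$.

All apexes stay within distance $O(t)$ of $x$. By (1), each step raises the lower end of a truncated cone by a bounded amount. So the construction uses only cells within distance $O(t)$ of $x$. Thus, for every $r$, the following event has probability at least $1-Ce^{-cr}$:
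$$A_{x+\Lambda_r}\ \text{ and }\ V(x-2e_d)\cap(x+\Lambda_r)\ \text{ together make } x \text{ full}. \tag{3}$$

For $x$ with $x_d\ge x_j\ge0$ for all $j$, let $E_x$ be the event (3) with $r=|x|^{1/3}$. Define $E_x$ for other $x$ by symmetry. Then
$$\sum_x\mathbb P(E_x^c)<\infty . \tag{4}$$

We claim that, for large $|x|$, the cell $x$ is full whenever $E_x$ holds and all $z$ with $|z|<|x|$ are full. Assume $x_d\ge x_j\ge 0$ and put $\xi=\sum_{j<d}x_j$.

If $\xi>x_d+d$, take $b=(-1,\dots,-1,1)$. Since $R\ge d$,
$$|x+b|^2-|x|^2=2(x_d-\xi)+d<0,\qquad |x-b^{(d)}|^2-|x|^2\le-2x_d+|b^{(d)}|^2<0 .$$
Rule (R3) then makes $x$ full.

If $\xi\le x_d+d$, write a cell of the truncated cone in (3) as $z=x-2e_d-t$ with $t\in T$. Then $x\cdot t\ge t_d(x_d-\xi)\ge-dr$, and so
$$|z|^2-|x|^2\le-4x_d+2dr+dr^2<0 .$$
The truncated cone is therefore full, and $E_x$ makes $x$ full. This proves the claim.

By (4) and Harris's inequality, with positive probability a large ball is initially full and $E_x$ holds for every $x$ outside it. Induction on $|x|$ then fills all cells. Complete occupation is translation invariant, so it has probability 1. ∎

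When $\alpha\le0$, we show that a full box can expand with appreciable probability at only boundedly many scales. Put $L_j=2R\cdot60^j$. With $L=L_j$, start the DP from $A_{\Lambda_{600L}}$ together with all sites of $\Lambda_{5L}$. Let $g_j$ be the probability that a path of active cells then joins $\Lambda_{5L}$ to the complement of $\Lambda_{25L}$.

**Lemma 3.** *Suppose $\alpha(p)\le0$. For every $\delta>0$, the number of $j$ with $g_j>\delta$ is bounded by a constant depending only on $d$ and $\delta$.*

*Proof.* Write $L=L_j$ and $\beta_j=\mathbb P(0\to_{\Lambda_{640L}}2Le_d)$. We first show that
$$\beta_j\ge\Big(\frac{g_j}{2d\,7^{d-1}}\Big)^2 . \tag{5}$$

By symmetry, with probability at least $g_j/2d$ an active path from $\Lambda_{5L}$ reaches a cell $z\in\Lambda_{26L}$ with $z_d>25L$. Since $\Lambda_{5L}\subset V(10Le_d)$, Lemma 1 gives $10Le_d\to_{\Lambda_{600L}}z$. The cone $V(z)$ contains one of the $7^{d-1}$ cells of height $20L$ whose other coordinates lie in $\{0,\pm10L,\pm20L,\pm30L\}$.

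After a translation, there is thus a deterministic $u\in\Lambda_{30L}$ with $u_d=10L$ and
$$\mathbb P(0\to_{\Lambda_{610L}}u)\ge \frac{g_j}{2d\,7^{d-1}} .$$
Reversing the first $d-1$ coordinates shows that $u\to_{u+\Lambda_{610L}}20Le_d$ has the same probability. Harris's inequality gives (5).

It remains to bound the number of $j$ with $\beta_j>\delta$. Put $\varepsilon=\delta/57600$. Choose an integer $s\ge1$ so large that $2/60^s\le\varepsilon$ and $\exp(-\varepsilon^260^s/2)\le\varepsilon$. For $j\ge s$, let $\ell=L_{j-s}$ and $D=3600L$. Let $h$ be the largest even integer not exceeding $(\alpha_\ell-\varepsilon)D$, so that $h\le0$, and put $y=De_1+he_d$.

By (2), with probability at least $1-3\varepsilon$ all three relations
$$0\to_{S(0,D)}y,\qquad y\to_{S(D,2D)}2y,\qquad y+2Le_d\to_{S(D,2D)}2y+2Le_d$$
hold. Let $E$ be the event $y\to_{y+\Lambda_{640L}}y+2Le_d$. It has probability $\beta_j$ and uses only cells of $S(0,2D)$.

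When the three relations hold, $Y_{2D}\ge2h+2L\mathbf 1_E$. Otherwise, $Y_{2D}\ge-2D\ge2h+2L\mathbf 1_E-4D$. Taking expectations, which requires no independence, we get
$$\alpha_{2D}\ge\frac hD+\frac{\beta_j}{3600}-6\varepsilon\ge\alpha_\ell+\frac{\beta_j}{3600}-8\varepsilon .$$
Since $2D$ divides $L_{j+3}$, the inequality $\beta_j>\delta$ implies
$$\alpha_{L_{j+3}}-\alpha_{L_{j-s}}\ge\delta/7200 .$$
The sequence $\alpha_{L_j}$ is nondecreasing and lies in $[-1,0]$. These differences therefore sum to at most $s+3$, so at most $s+7200(s+3)/\delta$ indices have $\beta_j>\delta$. ∎

Let $\sigma$ be the probability that a given single cell is spanned. This means that one of its groups is initially filled or has at least $2n$ initially occupied neighbors.

**Proposition 2.** *Suppose $\alpha(p)\le0$. For every $s>0$ there is $C_s$, depending only on $d$ and $s$, such that for all $L\ge0$,*
$$\mathbb P(0\text{ lies in a spanned set of diameter at least }L)\le C_s\,\sigma\,(1+L)^{-s}. \tag{6}$$
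*In particular, all clusters of active cells are finite almost surely.*

*Proof.* Let $H_j(z)$ be the event that a spanned set of diameter in $[L_j,3L_j]$ meets $z+\Lambda_{L_j}$, and let $\rho_j$ be its probability. This event depends only on $A$ in $z+\Lambda_{5L_j}$. Lemma 2 gives $\rho_0\le C\sigma$.

Write $L=L_j$, and suppose that $W$ realizes $H_{j+1}(0)$. Then $W\subset\Lambda_{240L}$. By Lemma 2, a subset of $W$ realizes $H_j(z)$ for one of the $241^d$ points $z\in(2L\mathbb Z)^d\cap\Lambda_{240L}$.

The set $W$ meets $z+\Lambda_L$ and has a cell at distance at least $29L$ from $z$. It becomes active using only the initial sites in $z+\Lambda_{600L}$. So the event defining $g_j$, translated to $z$, also occurs. That event does not depend on $A$ in $z+\Lambda_{5L}$, because this box is declared full. It is therefore independent of $H_j(z)$, and
$$\rho_{j+1}\le241^d\,g_j\,\rho_j .$$
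Apply Lemma 3 with $\delta=241^{-d}60^{-s}$, and use $g_j\le1$ at the exceptional scales. This gives
$$\rho_j\le C_s\,\sigma L_j^{-s}. \tag{7}$$

If $0$ lies in a spanned set of diameter in $[L_j,L_{j+1})$, Lemma 2 shows that one of $61^d$ events $H_j(z)$ occurs. If it lies in one of diameter below $L_0$, then some cell of $\Lambda_{L_0}$ is spanned. Summing over $j$ proves (6). The last claim follows from the first statement of Lemma 2. ∎

**Proof of (a).** We first show that both signs of $\alpha$ occur.

Call a cell *light* if every group linked to one of its groups has fewer than $n/N$ initially occupied sites. This includes the groups of the cell itself. A group in a light cell has fewer than $2n$ occupied neighbors as long as at most one of its $N+1$ linked groups is filled. So the first group to fill in a light cell $x$ needs both of its outside links to be filled. Thus $x+b$ and $x-b^{(i)}$ are already active for some $b,i$.

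The active cells are consequently contained in the set infected from the non-light cells under the family $\mathcal U$ of all pairs $\{b,-b^{(i)}\}$. For $u$ near any $\pm e_j$, the numbers $u\cdot b$ and $u\cdot b^{(i)}$ have the same sign, so $u$ is stable. Every open hemisphere contains some $\pm e_j$. By the two theorems quoted in section 2, complete occupation fails when the probability of a light cell is close enough to 1. Proposition 1 then gives $\alpha(p)\le0$. This applies for small $p>0$ at fixed $n$, and for large $n$ at fixed $p<1/N$.

Call a cell *heavy* if each of the same groups has at least $n/N$ initially occupied sites. If a heavy cell is adjacent to a full cell, one of its groups has at least $n+N(n/N)=2n$ occupied neighbors, and (R2) makes the cell full. The graph of cells contains a copy of $\mathbb Z^2$. So when the probability of a heavy cell is close enough to 1, domination and the Peierls bound put $0$ in an infinite heavy cluster with positive probability.

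By Harris's inequality, with positive probability the cell $0$ is also initially full, which creates an infinite active cluster. Proposition 2 then gives $\alpha(p)>0$. This applies for $p$ near 1 at fixed $n$, and for large $n$ at fixed $p>1/N$.

Since $\alpha$ is nondecreasing and lower semicontinuous,
$$\{p:\alpha(p)\le0\}=[0,p_*]\quad\text{with }0<p_*<1 .$$
The point $p_*$ itself belongs to this interval, and this is the source of the jump. We have also shown that $p_*\to1/N$ as $n\to\infty$.

For $p>p_*$, Proposition 1 applies. For $p\le p_*$, Proposition 2 shows that some sites stay empty, so $\varphi(p)<1$ by transitivity.

The final BP state at density $1-p$ is the set of finally empty DP sites. It remains to show that this set has no finite cluster $K$. If it did, the complement of $K$ would be a stable configuration. The vectors $b$ and $b^{(i)}$ are linearly independent, so we can choose $u$ with $u\cdot b>0>u\cdot b^{(i)}$. A cell meeting $K$ that maximizes $u\cdot x$ then violates (R3). Hence $P_\infty^{\rm BP}(1-p)=1-\varphi(p)$. ∎

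**Proof of (b).** The probability that all groups of a cell are initially nonempty is $\pi=[1-(1-p)^n]^N$, independently for different cells. An occupied site in an infinite cluster of such cells lies in an infinite occupied cluster. Writing $\theta$ for the site percolation probability of $\mathbb Z^2$, Harris's inequality gives
$$P_\infty^{\rm DP}(p)\ge p\,\theta(\pi). \tag{8}$$
Since $\theta(\pi)\to1$ as $\pi\to1$, this yields $p_1\le C/n$.

A group can be filled by the dynamics only if two linked groups are nonempty. The nonempty groups are therefore dominated by the DP on $G_{d,1}$ with initial density $1-(1-p)^n\le np$. On $G_{d,1}$ every occupied site lies in an active cell. By Proposition 2, there is no infinite cluster when $np\le p_*(G_{d,1})$. This proves $p_1\ge c/n$.

Now set $p=p_*$ and let $n\to\infty$. The mean number of initially occupied neighbors of a site is $[(N+1)/N+o(1)]\,n$, which is below $2n$ by a fixed proportion. Hence $\sigma\to0$. A site that is added by the dynamics lies in an active cell, so (6) gives
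$$p_*\le\varphi(p_*)\le p_*+C\sigma ,$$
with $C$ independent of $n$. Together with (8) and part (a), this proves the remaining limits. ∎

**Proof of (c).** Fix a site in cell $0$. Let $D_j$ be the event that it is occupied when the DP starts from $A_{\Lambda_{L_j+R}}$. Then
$$\varphi(p)=\mathbb P(D_0)+\sum_{j\ge0}\mathbb P(D_{j+1}\setminus D_j).$$
On $D_{j+1}\setminus D_j$, apply the proof of Lemma 2 to a list ending with the group of this site. The component containing $0$ is spanned, and its diameter is at least $L_j$, since otherwise $D_j$ would hold. By (6), the $j$th term is at most $C_sL_j^{-s}$, uniformly for $p\le p_*$.

If an event $E$ depends on $M$ sites, differentiating the weight of each configuration gives
$$\Big|\frac{d^r}{dp^r}\mathbb P(E)\Big|\le\Big(\frac{M}{\min(p,1-p)}\Big)^r\,\mathbb P(E).$$
Here $M=O(L_j^d)$. Taking $s>dr$, the $r$ times differentiated series converges uniformly on compact subsets of $(0,p_*]$. ∎

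**Proof of (d).** Fix $\eta\in(0,1)$ and put $p=p_*+L^{-\eta}$. For large $L$, let $j$ be maximal with $L_j^d\le L^\eta$.

If the periodic lattice is completely occupied, the proof of Lemma 2 gives a spanned set of diameter in $[L_j,3L_j]$. So one of $O(L^d)$ events $H_j(z)$ occurs. Each depends on $O(L^\eta)$ sites in a box that does not wrap around. Its probability at $p$ is thus at most $(p/p_*)^{O(L^\eta)}=O(1)$ times its probability at $p_*$. By (7), complete occupation has probability $O(L^{d-s\eta/d})$ for every $s$. Hence $p_c(L)>p_*+L^{-\eta}$ for large $L$. As $\eta$ is arbitrary, the second claim follows.

Now fix $p_*<p'<p$ and $\delta>0$. Write $A$ as the union of a set $A'$ of density $p'$ and an independent set $A''$ of positive density. Use (4) at $p'$ to choose $r_1$ so large that the claim in Proposition 1 holds for $|x|\ge r_1$ and $\sum_{|x|\ge r_1}\mathbb P(E_x^c)<\delta$.

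With probability tending to 1, $A''$ contains a full ball of radius $r_1$. Choose one using only $A''$, take its center as the origin, and extend the configuration periodically. For $r_1\le|x|\le\sqrt d\,L$, the box defining $E_x$ does not wrap around, so $E_x$ has the same probability for $A'$ as in the infinite lattice. With probability at least $1-\delta$ all these events hold. The induction in Proposition 1 then fills a whole period. Hence $\limsup p_c(L)\le p$, and the first claim follows. ∎

## 4. Summary

We constructed vertex-transitive lattices in every dimension $d\ge2$ on which the BP has a first-order transition at a nontrivial threshold. For large coordination number, the DP on the same lattices begins to percolate at a density of order $1/\Delta$ and jumps at a density close to $1/N$. Thus the two discontinuities reported numerically in [3] do occur in infinite lattices with finite-range connections.

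The jump has no accompanying square-root singularity, unlike the one on the Bethe lattice [1]. Its position cannot be obtained by a power-law extrapolation of $p_c(L)$.

Two questions remain open. At $p_1$ the density is smooth, but we have not proved that $P_\infty^{\rm DP}$ is continuous there, or determined its exponents. Also, the fcc lattice has finite clusters that survive the BP with $m=6$. These rule out a deterministic rule such as (R3), so the present argument does not decide whether the jumps observed in that lattice persist in infinite volume.
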